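\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[centering,width=6in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Or}{\mathsf{O}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\begin{document}

\title[Projections of thin Cantor sets]{Projections and smooth images of thin Cantor sets with prescribed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for all integers $0\le k<n$ there is a Cantor set in $\R^n$ of Hausdorff dimension $k$ whose image under every $C^1$ submersion $\R^n\to\R^m$, $m<n$, has topological dimension exactly $\min\{k,m\}$. Applied to orthogonal projections, this solves a problem posed by Cobb in 1994, for which the cases $k\ge m-1$ and $m=n-1$ were known. More generally, we determine all sequences $(k_1,\dots,k_{n-1})$ for which some Cantor set has a $k_m$-dimensional projection onto every $m$-plane, for all $m$ at once. We also construct a Cantor set in $\R^n$ all of whose proper projections are cells, which answers another question of Cobb.
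\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background.} A {\bf Cantor set} is a non-empty compact metric space which is perfect and totally disconnected. We write $\dim$ for topological (covering) dimension and $\dim_H$ for Hausdorff dimension. An {\bf $m$-plane} is an $m$-dimensional linear subspace $V$ of $\R^n$, and $P_V$ is the orthogonal projection onto it.

\medskip

A Cantor set has dimension zero, but a projection can glue its points together and raise the dimension. This can even happen for all projections of the same set. Antoine \cite{Antoine} found a planar Cantor set all of whose projections onto lines are intervals, and Borsuk \cite{Borsuk} found one in $\R^n$ whose projection onto each proper subspace has an interior point. Cobb \cite{Cobb} discovered that intermediate behavior is also possible: there is a Cantor set in $\R^3$ whose projection onto every $2$-plane is exactly one-dimensional. He then posed the general problem.

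\medskip

{\bf (Qu):} Given integers $n>m>k>0$, is there a Cantor set $K\subset\R^n$ such that $\dim P_V(K)=k$ for every $m$-plane $V$?

\medskip

Frolkina \cite{Fro10} gave a positive answer for $k=m-1$, and Barov, Dijkstra and van der Meer \cite{BDM} gave one for $m=n-1$. Further examples in $\R^3$, with connected projections, appear in \cite{Fro21}. As far as we know, all other cases have remained open, the first being $(n,m,k)=(5,3,1)$. Such sets are not typical in the sense of Baire category, since all projections of a typical Cantor set are Cantor sets \cite{Fro20}. Cobb also asked whether the projections of a Cantor set can all be connected, or even all be cells. For $n\ge3$, its projections onto hyperplanes cannot all be convex bodies \cite{DGW,BCD}.

\medskip

The difficulty in {\bf (Qu)} is that two requirements pull against each other. Pieces of $K$ must overlap in every projection, and the usual way of guaranteeing an overlap is to make the image of a piece contain an open set. When $k<m$, no piece of $K$ is allowed to have such an image.

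\medskip

Overlaps which survive perturbation are also the central issue in the study of sums of Cantor sets. Jung and Lai \cite{JL} recently proved that every Cantor set in $\R^n$, however thin, has a companion Cantor set which meets all its small $C^1$ perturbations. Their tool is a {\it containment lemma}. The gaps of the companion are thin slits parallel to the coordinate hyperplanes. After a rotation, the given set has pieces which are separated in every coordinate, so that each slit meets at most one of them, and by the pigeonhole principle some piece avoids all the slits. We will apply this idea to the fibers of a map.

\subsection{Main contribution of this paper.} We solve {\bf (Qu)} in all cases. One Cantor set works for all $m$ simultaneously, and also for nonlinear maps. Recall that a $C^1$ map is a {\bf submersion} if its derivative is surjective at every point.

\begin{theorem}\label{thm-main}
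Let $n\ge2$ and $0\le k<n$. There exists a Cantor set $K\subset\R^n$ with $\dim_HK=k$ such that
$$
\dim f(K)=\min\{k,m\}
$$
for every $1\le m<n$ and every $C^1$ submersion $f:\R^n\to\R^m$.
\end{theorem}

The Hausdorff dimension of $K$ is the least possible, because $\dim f(K)\le\dim_HK$ for every Lipschitz map $f$. Taking $f=P_V$, we obtain the answer to Cobb's problem.

\begin{corollary}\label{cor-cobb}
For all integers $n>m>k>0$, there exists a Cantor set in $\R^n$ whose projection onto every $m$-plane has dimension exactly $k$.
\end{corollary}

One can ask for more, and prescribe a different dimension for each $m$. Our next theorem gives the complete list of possibilities. The dimensions must first be as large as the planes allow, and after that they may decrease in any manner.

\begin{theorem}\label{thm-profile}
Let $n\ge2$ and let $k_1,\dots,k_{n-1}$ be integers. The following are equivalent.
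\begin{enumerate}
\item There exists a Cantor set $K\subset\R^n$ such that $\dim P_V(K)=k_m$ for every $1\le m<n$ and every $m$-plane $V$.
\item There exists $p\in\{0,\dots,n-1\}$ such that
$$
k_m=m\ \text{ for } m\le p,\qquad p\ge k_{p+1}\ge\cdots\ge k_{n-1}\ge0 .
$$
\end{enumerate}
In this case, $K$ can be chosen with $\dim_HK=p$.
\end{theorem}

For example, there is a Cantor set in $\R^6$ whose projections onto planes of dimension $1,2,3,4,5$ always have dimension $1,2,3,1,0$ respectively.

\medskip

The upper bound in Theorem \ref{thm-main} comes for free from the Hausdorff dimension, so the task is to make $K$ thin while keeping a $k$-dimensional disc in all its images. We shrink an open set by two operations. The containment lemma (Lemma \ref{lem-containment}) cuts the set into small pieces without changing any image. On its own, it would only produce sets like Borsuk's. The new step is the {\it thinning lemma} (Lemma \ref{lem-thinning}), which replaces the pieces by tiny neighborhoods of $k$-dimensional sets. Doing this to all pieces at once would destroy the overlaps. We do it to one piece at a time, and let the images of the other pieces, which are open at that moment, absorb the error. Different parts of $K$ are thus thin at different scales. The same mechanism is behind the classical pair of sets of Hausdorff dimension zero whose sum is an interval (see \cite[Chapter 7]{Falconer}, and \cite{GLW} for recent results).

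\medskip

We give two further applications in Section \ref{sec-appl}. First, we construct a Cantor set in $\R^n$ whose projection onto every $m$-plane, $1\le m<n$, is an $m$-cell (Theorem \ref{thm-cells}). This answers the second question of Cobb mentioned above. Second, we solve {\bf (Qu)} in Hilbert space (Theorem \ref{thm-hilbert}), a setting proposed in \cite{BDM}.

\medskip

The paper is organized as follows. Section \ref{sec-cont} contains the containment lemma for maps with one-dimensional fibers, and Section \ref{sec-random} a version for fibers of any dimension. The thinning lemma is proved in Section \ref{sec-thin}. In Section \ref{sec-proof}, we prove Theorem \ref{thm-main} and construct the sets in Theorem \ref{thm-profile}. In Section \ref{sec-nec}, we show that no other sequences occur. The applications are in Section \ref{sec-appl}.

\section{Containment lemma for one-dimensional fibers}\label{sec-cont}

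\subsection{Notation and facts about dimension.} We write $B(x,r)$ and $U(x,r)$ for closed and open balls, and $\B=B(0,1)\subset\R^n$. Let $\Or(n,m)$ be the compact set of linear maps $\R^n\to\R^m$ with orthonormal rows. Up to an isometry of the target, these are the projections onto $m$-planes. The projection onto the first $j$ coordinates of a Euclidean space is denoted by $\pi_j$. The {\bf Hausdorff content} $\HH^s_\infty(A)$ is the infimum of $\sum_i(\operatorname{diam}A_i)^s$ over all countable covers $\{A_i\}$ of $A$. It is subadditive, and it vanishes exactly when the Hausdorff measure $\HH^s(A)$ does.

A non-empty compact metric space has dimension zero if and only if it is totally disconnected. We will also use the following facts about separable metric spaces (see \cite[Theorem III 2, Chapter VII and Theorem VI 1]{HW} respectively).
\begin{itemize}
\item[\textsf{(D1)}] A countable union of closed subsets of dimension at most $d$ has dimension at most $d$.
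\item[\textsf{(D2)}] $\dim Y\le\dim_HY$.
\item[\textsf{(D3)}] If $Y$ is compact and $\dim Y<l$, then every continuous map $Y\to\R^l$ is a uniform limit of continuous maps $Y\to\R^l\setminus\{0\}$.
\end{itemize}
By the Cantor--Bendixson theorem, a compact set is the union of a countable set and a perfect (possibly empty) compact set, its {\bf perfect kernel}.

\subsection{Admissible families and shadows.} Let $1\le m<n$.

\begin{definition}
A family $\F$ of maps $\B\to\R^m$ is {\bf admissible} if it is compact in the supremum norm and each $f\in\F$ has the form
$$
f=L+e,\qquad L\in\Or(n,m),\quad e(0)=0,\quad \Lip(e)\le 1/4 .
$$
For $f\in\F$ and a closed ball $B=B(c,r)\subset\B$, the {\bf shadow} of $B$ is the open ball
$$
S_f(B)=U(f(c),r/2)\subset\R^m .
$$
\end{definition}

We need two examples. The first is $\F=\Or(n,m)$. For the second, let $m=n-1$, $L\in\Or(n,n-1)$ and
$$
\F_L=\{L+e:\ e(0)=0,\ \Lip(e)\le\theta\},\qquad \theta=\frac1{4\sqrt n}.
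$$
This family is compact by the Arzel\`a--Ascoli theorem.

\begin{lemma}\label{lem-section}
Let $f=L+e$ belong to an admissible family and let $B=B(c,r)\subset\B$. There is a continuous map $\sigma:S_f(B)\to U(c,r)$ such that $f(\sigma(y))=y$ and $\sigma(y)-c\perp\ker L$ for all $y\in S_f(B)$.
\end{lemma}

\begin{proof}
The transpose $L^T$ is an isometry of $\R^m$ onto $(\ker L)^\perp$, and $LL^T$ is the identity. For $y\in S_f(B)$, the map
$$
u\mapsto y-f(c)-\big(e(c+L^Tu)-e(c)\big)
$$
is a $\frac14$-contraction of the ball $B(0,r)\subset\R^m$ into itself. Its fixed point $u(y)$ satisfies $|u(y)|\le\frac43|y-f(c)|<r$ and $|u(y)-u(y')|\le\frac43|y-y'|$. The fixed point equation says that $f(c+L^Tu(y))=y$, so we take $\sigma(y)=c+L^Tu(y)$.
\end{proof}

It follows that for every open set $W\subset\B$,
\begin{equation}\label{eq-image}
f(W)=\bigcup\{S_f(B):\ B\subset W \text{ is a closed ball}\}.
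\end{equation}
We say that sets $G_f\subset\R^m$, $f\in\F$, are {\bf jointly open} if $\{(f,y):y\in G_f\}$ is open in $\F\times\R^m$. The shadows $S_f(B)$ of a fixed ball are jointly open, and the property is preserved by unions. By \eqref{eq-image}, the images $f(W)$ of a fixed open set are also jointly open. If the sets $G_f$ are jointly open and $C\subset G_f$ is compact for some $f$, then there is $\tau>0$ such that
\begin{equation}\label{eq-stable}
G_{f'}\text{ contains the $\tau$-neighborhood of $C$ whenever } \|f'-f\|_\infty<\tau .
\end{equation}

\subsection{The containment lemma.} The following is the argument of \cite{JL}, with a fiber of $f$ in the role of the given Cantor set. As we work with open sets, the slits can be taken to have no thickness. They will acquire a positive thickness when we pass to compact subsets in Lemma \ref{lem-balls}.

\begin{lemma}[Containment lemma]\label{lem-containment}
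Let $L\in\Or(n,n-1)$, let $W\subset\B$ be open and let $\varepsilon>0$. There is an open set $W'\subset W$ such that
\begin{enumerate}
\item $f(W')=f(W)$ for all $f\in\F_L$;
\item every connected subset of $W'$ has diameter at most $\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be a unit vector spanning $\ker L$. Choose an orthonormal basis $b_1,\dots,b_n$ with $\langle v,b_i\rangle=1/\sqrt n$ for all $i$. Let $\Sigma$ be the union of the hyperplanes $\{x:\langle x,b_i\rangle=j\varepsilon/\sqrt n\}$, where $1\le i\le n$ and $j\in\Z$. Then $W'=W\setminus\Sigma$ is open and satisfies (2).

Fix $f\in\F_L$. We first show that points in the same fiber are separated in every coordinate. Suppose that $f(x)=f(x')$ and write $w=x-x'=\alpha v+w'$ with $w'\perp v$. Then $|w'|=|Lw|\le\theta|w|$ and $|\alpha|\ge\frac34|w|$. Hence
$$
|\langle w,b_i\rangle|\ge\frac{|\alpha|}{\sqrt n}-|w'|\ge\frac{|w|}{2\sqrt n},\qquad i=1,\dots,n.
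$$
Thus each hyperplane of $\Sigma$ contains at most one point of any fiber of $f$.

Now let $x\in W$. For all small $t>0$, the ball $B_t=B(x+tv,t)$ lies in $W$. Since $|f(x+tv)-f(x)|\le t/4$, we have $f(x)\in S_f(B_t)$. Lemma \ref{lem-section} gives $x_t\in W$ with $f(x_t)=f(x)$ and $\langle x_t-x,v\rangle=t$. So the fiber through $x$ has infinitely many points in $W$. Only finitely many hyperplanes of $\Sigma$ meet $\B$, and by the pigeonhole principle one of these points lies in $W'$. This proves (1).
\end{proof}

\section{Containment lemma for fibers of any dimension}\label{sec-random}

For Theorem \ref{thm-profile} we need to cut a set so finely that it falls apart even after projection to $\R^{m+1}$, while its projections to $\R^m$ are retained. We do this with randomly placed balls of radius $\eta$. About $\eta^{-m}$ of them are needed to cover a region of $\R^m$, and far fewer than $\eta^{-m-1}$ of them do not form large clusters in $\R^{m+1}$. This section is not used in the proof of Theorem \ref{thm-main}.

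\begin{lemma}\label{lem-random}
Let $1\le m<n$ and $\varepsilon>0$. Let $X\subset W\subset\B$, where $X$ is non-empty and compact and $W$ is open. There is an open set $W'\subset W$ such that
\begin{enumerate}
\item $L(W')\supset L(X)$ for all $L\in\Or(n,m)$;
\item for all $P\in\Or(n,m+1)$, every connected subset of $P(W')$ has diameter at most $\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\rho>0$ such that $W$ contains the $2\rho$-neighborhood of $X$, and let $\Omega$ be the open $\rho$-neighborhood of $X$. For $0<\eta<\rho$, let $z_1,\dots,z_N$ be independent random points, uniformly distributed in $\Omega$, where $N=\lceil\eta^{-m-1/2}\rceil$. Put
$$
W'=\bigcup_{i=1}^NU(z_i,\eta)\subset W .
$$
We show that (1) and (2) hold with probability tending to $1$ as $\eta\to0$. The constants $c,C>0$ below do not depend on $\eta$. Fix $\eta/10$-dense subsets of $X$, $\Or(n,m)$ and $\Or(n,m+1)$, the last two in the operator norm, with at most $C\eta^{-n}$, $C\eta^{-nm}$ and $C\eta^{-n(m+1)}$ elements respectively. We call them nets.

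\medskip

\noindent{\it Proof of (1).} Let $x'$ and $L'$ belong to the first two nets. The set of $z\in U(x',\rho)$ with $|L'z-L'x'|<\eta/2$ has volume at least $c\eta^m$. The probability that it contains no $z_i$ is at most $\exp(-c\eta^{-1/2})$. With probability tending to $1$, there is therefore such a point $z_i$ for every pair $(x',L')$. Given any $x\in X$ and $L\in\Or(n,m)$, choose $x'$ and $L'$ within $\eta/10$ of them. The corresponding point $z_i$ satisfies
$$
|Lz_i-Lx|\le|L'z_i-L'x'|+\|L-L'\|\,|z_i-x'|+|x'-x|<\eta .
$$
Hence $Lx\in U(Lz_i,\eta)=L(U(z_i,\eta))$.

\medskip

\noindent{\it Proof of (2).} Let $q=2(n+1)(m+1)$. For $P'$ in the third net and distinct indices $i_0,\dots,i_q$, the event
\begin{equation}\label{eq-cluster}
|P'z_{i_j}-P'z_{i_0}|\le(2q+1)\eta\qquad\text{for } j=1,\dots,q
\end{equation}
has probability at most $C\eta^{(m+1)q}$, as one sees by conditioning on $z_{i_0}$. The probability that any of these events occurs is at most
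$$
C\eta^{-n(m+1)}N^{q+1}\eta^{(m+1)q}\le C\eta^{-n(m+1)-m-1/2+q/2}=C\eta^{1/2}.
$$
Suppose that none occurs, and let $P\in\Or(n,m+1)$. If a component of $P(W')=\bigcup_iU(Pz_i,\eta)$ involved more than $q$ indices, we could select $q+1$ of them whose balls have a connected union. Their centers would lie within $2q\eta$ of each other, and \eqref{eq-cluster} would hold for a net point $P'$ within $\eta/10$ of $P$. So every component is a union of at most $q$ balls. Its diameter is at most $2q\eta$, which is less than $\varepsilon$ for small $\eta$.
\end{proof}

\section{Spanning discs and the thinning lemma}\label{sec-thin}

Throughout this section, $1\le k\le m<n$ and $\F$ is an admissible family of maps $\B\to\R^m$.

\subsection{Spanning sets.} Let $D=B(0,1/4)\subset\R^k$.

\begin{definition}
A {\bf spanning disc} is a continuous map $\varphi:D\to\R^m$ such that
$$
|\pi_k\varphi(u)-u|<1/8\qquad\text{for all } u\in D .
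$$
We say that a set contains the disc if it contains $\varphi(D)$. A set $Y\subset\B$ is {\bf spanning} (for $\F$) if $f(Y)$ contains a spanning disc for every $f\in\F$. The disc may depend on $f$.
\end{definition}

Every continuous map which is uniformly close enough to a spanning disc is again a spanning disc. The open unit ball is spanning: by Lemma \ref{lem-section} its image contains $U(0,1/2)$, and hence the disc $\varphi(u)=(u,0)$. The next lemma is our source of lower bounds for dimension.

\begin{lemma}\label{lem-limit}
Let $X_1\supset X_2\supset\cdots$ be compact spanning sets and let $K=\bigcap_iX_i$. Then
$$
\dim\pi_jf(K)\ge\min\{j,k\}\qquad\text{for all } f\in\F \text{ and } 1\le j\le m .
$$
\end{lemma}

\begin{proof}
Let $l=\min\{j,k\}$ and $Y=\pi_jf(K)$, and suppose that $\dim Y<l$. By \textsf{(D3)} and the Tietze extension theorem, there is a continuous map $g:\R^j\to\R^l$ such that the open set
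$$
O=\{y\in\R^j:\ g(y)\ne0,\ |g(y)-\pi_ly|<1/8\}
$$
contains $Y$. The compact sets $\pi_jf(X_i)$ decrease to $Y$, so one of them lies in $O$. Take a spanning disc $\varphi$ in the corresponding set $f(X_i)$. For $u\in B(0,1/4)\subset\R^l$, put $h(u)=g(\pi_j\varphi(u,0))$, where $(u,0)\in\R^k$. Then $h$ has no zero, and $|h(u)-u|<1/4$. Hence $u\mapsto u-h(u)$ is a continuous map of this ball into itself without a fixed point. This contradicts Brouwer's theorem.
\end{proof}

\begin{lemma}\label{lem-balls}
Let $W\subset\B$ be an open spanning set. There are closed balls $B_1,\dots,B_M\subset W$ such that $\bigcup_{i=1}^MS_f(B_i)$ contains a spanning disc for every $f\in\F$. In particular, $W$ has a compact subset whose interior is spanning.
\end{lemma}

\begin{proof}
Let $f\in\F$ and take a spanning disc in $f(W)$. By \eqref{eq-image} and compactness, it is covered by the shadows of finitely many closed balls in $W$. By \eqref{eq-stable}, the same disc is covered by the shadows of the same balls for all $f'\in\F$ near $f$. Finitely many such neighborhoods cover $\F$, and we collect all the balls involved. The interior of their union is spanning by Lemma \ref{lem-section}.
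\end{proof}

\subsection{The thinning lemma.} We now come to the main step of the paper.

\begin{lemma}[Thinning lemma]\label{lem-thinning}
Let $W\subset\B$ be an open spanning set, let $s>k$ and let $\varepsilon>0$. There is an open spanning set $W'\subset W$ with $\HH^s_\infty(W')\le\varepsilon$.
\end{lemma}

\begin{proof}
Let $B_1,\dots,B_M$ be the balls from Lemma \ref{lem-balls}. We replace them one at a time. More precisely, we construct open sets $O_0,\dots,O_M\subset W$ such that $\HH^s_\infty(O_i)\le i\varepsilon/M$ and
\begin{equation}\label{eq-induction}
f(O_i)\cup\bigcup_{l>i}S_f(B_l)\ \text{ contains a spanning disc for every } f\in\F .
\end{equation}
Then $W'=O_M$ is the required set. We start with $O_0=\varnothing$. Suppose that $O_{i-1}$ has been constructed, and put
$$
G_f=f(O_{i-1})\cup\bigcup_{l>i}S_f(B_l).
$$
These sets are jointly open, and each $G_f\cup S_f(B_i)$ contains a spanning disc.

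\medskip

\noindent{\it Claim.} There is a compact set $X\subset B_i$ with $\HH^k(X)<\infty$ such that $G_f\cup f(X)$ contains a spanning disc for every $f\in\F$.

\medskip

Assume the claim. Since $\HH^s(X)=0$, the set $X$ has an open neighborhood $O\subset W$ with $\HH^s_\infty(O)\le\varepsilon/M$. Then $O_i=O_{i-1}\cup O$ satisfies \eqref{eq-induction} and the bound on the content, and the induction is complete.

\medskip

\noindent{\it Proof of the claim.} As $\F$ is compact, it suffices to fix $f\in\F$ and find a set $X$ which works for all $f'\in\F$ near $f$. A finite union of such sets then works for all of $\F$.

Let $\varphi$ be a spanning disc in $G_f\cup S_f(B_i)$. The set
$$
A=\{u\in D:\varphi(u)\notin G_f\}
$$
is compact and is contained in the relatively open set $\varphi^{-1}(S_f(B_i))$. If $A$ is empty, we may take $X=\varnothing$ by \eqref{eq-stable}. Otherwise, choose a continuous function $\chi:D\to[0,1]$ which equals $1$ on a neighborhood of $A$ in $D$ and whose support $T$ lies in $\varphi^{-1}(S_f(B_i))$. Let $E$ be the closure of $\{\chi<1\}$. It is disjoint from $A$, so $\varphi(E)$ is a compact subset of $G_f$.

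Let $\sigma$ be the map given by Lemma \ref{lem-section} for $f$ and $B_i$, and put $\psi=\sigma\circ\varphi$ on $T$. Then $f\circ\psi=\varphi$ on $T$, and $\psi(T)$ is a compact subset of the interior of $B_i$. Using \eqref{eq-stable}, choose $\tau>0$ so small that
\begin{itemize}
\item[(i)] $B_i$ contains the $\tau$-neighborhood of $\psi(T)$;
\item[(ii)] $G_{f'}$ contains the $3\tau$-neighborhood of $\varphi(E)$ whenever $\|f'-f\|_\infty<\tau$;
\item[(iii)] every continuous map $D\to\R^m$ within $3\tau$ of $\varphi$ is a spanning disc.
\end{itemize}
By the Stone--Weierstrass theorem, there is a polynomial map $p:\R^k\to\R^n$ with $|p-\psi|<\tau$ on $T$. Let $X=p(T)$. Then $\HH^k(X)<\infty$, and $X\subset B_i$ by (i).

Let $f'\in\F$ satisfy $\|f'-f\|_\infty<\tau$. Define
$$
\varphi'=(1-\chi)\,\varphi+\chi\,(f'\circ p)\ \text{ on } T,\qquad \varphi'=\varphi\ \text{ on } D\setminus T .
$$
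This map is continuous. Since $\Lip(f)\le5/4$, on $T$ we have
$$
|f'\circ p-\varphi|\le|f'\circ p-f\circ p|+|f\circ p-f\circ\psi|<\tau+\tfrac54\tau<3\tau .
$$
So $\varphi'$ is a spanning disc by (iii). If $\chi(u)=1$, then $\varphi'(u)=f'(p(u))\in f'(X)$. If $\chi(u)<1$, then $u\in E$ and $\varphi'(u)\in G_{f'}$ by (ii). Thus $G_{f'}\cup f'(X)$ contains $\varphi'$, and the claim follows.
\end{proof}

\begin{remark}
The order of the choices is essential. The set $X$ serves the whole family $\F$ before it is thickened, because the margin $\tau$ is supplied by the other pieces. We may therefore choose its neighborhood $O$ as small as we like. The price is a much smaller margin when the next ball is replaced. Hausdorff content allows a different scale for each ball, so this costs nothing.
\end{remark}

\section{Proof of the main theorems}\label{sec-proof}

We first alternate the thinning lemma with each of the two containment lemmas.

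\begin{proposition}\label{prop-basic}
Let $1\le k\le m<n$. Suppose that either
\begin{itemize}
\item[(a)] $m=n-1$ and $\F=\F_L$ for some $L\in\Or(n,n-1)$, or
\item[(b)] $\F=\Or(n,m)$.
\end{itemize}
Then there is a Cantor set $K\subset\B$ with $\dim_HK\le k$ such that
\begin{equation}\label{eq-lower}
\dim\pi_jf(K)\ge\min\{j,k\}\qquad\text{for all } f\in\F \text{ and } 1\le j\le m .
\end{equation}
In case {\rm(b)}, we can also require that $\dim P(K)=0$ for all $P\in\Or(n,j)$ with $m<j\le n$.
\end{proposition}

\begin{proof}
Let $W_0=U(0,1)$. Given an open spanning set $W_{i-1}$, we carry out three steps.

First, Lemma \ref{lem-thinning} gives an open spanning set $W\subset W_{i-1}$ with
\begin{equation}\label{eq-content}
\HH^{k+1/i}_\infty(W)\le\frac1{i+1}.
\end{equation}
Second, we cut $W$, taking $\varepsilon=1/i$. In case (a) we apply Lemma \ref{lem-containment}. In case (b) we take a compact spanning set $X\subset W$ from Lemma \ref{lem-balls} and apply Lemma \ref{lem-random}. In both cases, conclusion (1) of the lemma shows that the resulting open set $W'\subset W$ is spanning. Third, Lemma \ref{lem-balls} gives a compact set $X_i\subset W'$ whose interior $W_i$ is spanning.

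The sets $X_i$ are compact, spanning and decreasing. By Lemma \ref{lem-limit}, their intersection $K_0$ satisfies \eqref{eq-lower}. Let $s>k$. A cover which nearly attains the content in \eqref{eq-content} consists of sets of diameter less than $1$, so $\HH^s_\infty(K_0)\le1/(i+1)$ as soon as $k+1/i\le s$. Hence $\dim_HK_0\le k$.

In case (a), every connected subset of $K_0$ has diameter at most $1/i$ for all $i$, so $K_0$ is totally disconnected. In case (b), the same reasoning shows that $P(K_0)$ is totally disconnected for all $P\in\Or(n,m+1)$. Now let $P\in\Or(n,j)$ with $m<j\le n$, and let $C\subset P(K_0)$ be non-empty and connected. Any $m+1$ rows of $P$ form an element of $\Or(n,m+1)$, so the projection of $C$ onto any $m+1$ coordinates is a point. Hence $C$ is a point. Taking $P$ to be the identity, we see that $K_0$ is totally disconnected in this case too.

Finally, let $K$ be the perfect kernel of $K_0$. Each set $\pi_jf(K_0)$ is the union of $\pi_jf(K)$ and countably many points. As $\min\{j,k\}\ge1$, \textsf{(D1)} shows that $K$ is non-empty and satisfies \eqref{eq-lower}. The other properties pass to subsets.
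\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
If $\dim_HK\le k$ and $f:\R^n\to\R^m$ is $C^1$, then $\dim_Hf(K)\le\min\{k,m\}$. By \textsf{(D2)},
\begin{equation}\label{eq-upper}
\dim f(K)\le\min\{k,m\}.
\end{equation}
For $k=0$, any Cantor set of Hausdorff dimension zero will therefore do. Let $k\ge1$.

Choose $L_1,\dots,L_q\in\Or(n,n-1)$ such that every element of $\Or(n,n-1)$ is within $\theta/2$ of one of them in the operator norm. Let $K_i$ be the Cantor set given by Proposition \ref{prop-basic}(a) for $\F_{L_i}$, and put
$$
K=\{0\}\cup\bigcup_{l=1}^\infty\bigcup_{i=1}^q2^{-l}K_i .
$$
This set is compact and perfect, and $\dim K=0$ by \textsf{(D1)}. So it is a Cantor set, and $\dim_HK\le k$.

Let $f:\R^n\to\R^m$ be a $C^1$ submersion with $m<n$. Composing $f$ with an invertible affine map of $\R^m$ does not change $\dim f(K)$, so we may assume that $f(0)=0$ and $Df(0)\in\Or(n,m)$. By appending $n-1-m$ linear coordinates, we obtain a $C^1$ map $F:\R^n\to\R^{n-1}$ with
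$$
\pi_mF=f,\qquad F(0)=0,\qquad L:=DF(0)\in\Or(n,n-1).
$$
Let $F_l(x)=2^lF(2^{-l}x)$ for $x\in\B$. Then
$$
\Lip(F_l-L)\le\sup_{|x|\le2^{-l}}\|DF(x)-L\|\longrightarrow0\qquad\text{as } l\to\infty .
$$
Choose $i$ with $\|L-L_i\|\le\theta/2$. For large $l$ we have $F_l\in\F_{L_i}$, and by \eqref{eq-lower} the set
$$
\pi_mF_l(K_i)=2^lf(2^{-l}K_i)
$$
has dimension at least $\min\{k,m\}$. Since $2^{-l}K_i\subset K$, equality holds in \eqref{eq-upper}. Taking $f=\pi_k$ and using \textsf{(D2)}, we also get $\dim_HK=k$.
\end{proof}

\begin{remark}
We only used that $Df(0)$ is surjective. Some condition on the rank is necessary, because every Cantor set $K\subset\R^n$ admits a smooth function $\R^n\to\R$ which is injective on $K$. Indeed, extend the indicator functions of the countably many relatively clopen subsets of $K$ to smooth functions with compact support, and add them with rapidly decreasing coefficients.
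\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-profile}, $(2)\Rightarrow(1)$]
For each $1\le m<n$ we choose a Cantor set $K_m$. If $k_m\ge1$, we take the set from Proposition \ref{prop-basic}(b) with $k=k_m$. If $k_m=0$, we take any Cantor set of Hausdorff dimension zero. For $j\le m$, every $P\in\Or(n,j)$ has the form $\pi_jL$ with $L\in\Or(n,m)$. Together with \eqref{eq-upper}, the proposition gives, for all $P\in\Or(n,j)$,
$$
\dim P(K_m)=\begin{cases}\min\{j,k_m\}&\text{if } j\le m,\\ 0&\text{if } j>m.\end{cases}
$$
By \textsf{(D1)}, $K=K_1\cup\dots\cup K_{n-1}$ is a Cantor set, and for $P\in\Or(n,j)$ with $j<n$,
$$
\dim P(K)=\max_{j\le m<n}\min\{j,k_m\}.
$$
If $j\le p$, the maximum is $j=k_j$. If $j>p$, then $k_m\le k_j<j$ for all $m\ge j$, and the maximum is again $k_j$. Finally, $\dim_HK\le\max_mk_m=p$, and equality holds by \textsf{(D2)} because the projections onto $p$-planes have dimension $p$.
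\end{proof}

\section{When can the dimensions be prescribed simultaneously?}\label{sec-nec}

It remains to show that condition (2) in Theorem \ref{thm-profile} is necessary. A compact subset of $\R^m$ of dimension $d$ has a $d$-dimensional projection onto some $d$-plane (see \cite{Mardesic}). We need the corresponding statement for hyperplanes, which does not follow formally, since a further projection may raise the dimension. We deduce it from two classical theorems. The first is due to Hurewicz \cite{Hurewicz}, and the second is a case of Va\u{\i}n\v{s}te\u{\i}n's theorem on dimension-lowering maps \cite[Section 4.3]{Engelking}. As usual, $\dim\varnothing=-1$.
\begin{itemize}
\item[\textsf{(D4)}] If $Y$ is a non-empty compact metric space, then $\dim(Y\times[0,1])=\dim Y+1$.
\item[\textsf{(D5)}] Let $g:X\to Y$ be a continuous surjection between compact metric spaces, all of whose fibers have dimension at most one. If $E=\{y:\dim g^{-1}(y)=1\}$, then $\dim X\le\max\{\dim Y,\ \dim E+1\}$.
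\end{itemize}

\begin{lemma}\label{lem-hyperplane}
Let $0\le d<m$ and let $X\subset\R^m$ be compact with $\dim X\ge d$. Then $\dim P_V(X)\ge d$ for some $(m-1)$-plane $V$.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $d\ge1$. If $\dim\pi_{m-1}(X)\ge d$, we are done. Otherwise, apply \textsf{(D5)} to $\pi_{m-1}:X\to\pi_{m-1}(X)$. It gives $\dim E\ge d-1$. A subset of a line has dimension one exactly when it contains an interval, so $E$ is the union of the compact sets
$$
Y_{a,b}=\{y\in\R^{m-1}:\ \{y\}\times[a,b]\subset X\},\qquad a<b\ \text{ rational}.
$$
By \textsf{(D1)}, one of them has dimension at least $d-1$. By the induction hypothesis, there is an $(m-2)$-plane $V'\subset\R^{m-1}$ with $\dim P_{V'}(Y_{a,b})\ge d-1$. For $V=V'\times\R$, the set $P_V(X)$ contains $P_{V'}(Y_{a,b})\times[a,b]$, which has dimension at least $d$ by \textsf{(D4)}.
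\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-profile}, $(1)\Rightarrow(2)$]
Put $k_0=0$. Clearly $0\le k_m\le m$. Let $1\le m<n$ and let $V$ be an $m$-plane. For a subspace $V'\subset V$ we have $P_{V'}(K)=P_{V'}(P_V(K))$. Applying Lemma \ref{lem-hyperplane} to $P_V(K)\subset V$, we obtain
\begin{equation}\label{eq-monotone}
k_{m-1}\ge\min\{k_m,m-1\}.
\end{equation}
Let $p$ be the largest index with $k_p=p$. By \eqref{eq-monotone} and downward induction, $k_m=m$ for all $m\le p$. For $m>p$ we have $k_m\le m-1$, and \eqref{eq-monotone} becomes $k_{m-1}\ge k_m$.
\end{proof}

\section{Applications}\label{sec-appl}

\subsection{Cantor sets whose projections are cells.} Let $n\ge2$. A {\bf gauge} is a continuous function $N:\R^n\to[0,\infty)$ which is positive on the unit sphere $S^{n-1}$ and satisfies $N(tx)=tN(x)$ for $t\ge0$. The set $\{N\le1\}$ is called a {\bf star body}. It is an $n$-cell, since $x\mapsto N(x)x/|x|$ maps it homeomorphically onto $\B$. Its projection onto an $m$-plane $V$ is the star body in $V$ with gauge
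$$
N_V(y)=\min_{w\in V^\perp}N(y+w),
$$
and is therefore an $m$-cell.

\begin{theorem}\label{thm-cells}
For every $n\ge2$, there exist a star body $S\subset\R^n$ and a Cantor set $K\subset S$ such that $P_V(K)=P_V(S)$ for every proper subspace $V$. In particular, the projection of $K$ onto every $m$-plane, $1\le m<n$, is an $m$-cell.
\end{theorem}

We need every line which meets $S$ to meet $K$. Lines through the interior of $S$ can be handled by the following form of Borsuk's theorem. Its proof is the containment argument with spheres in place of hyperplanes.

\begin{lemma}\label{lem-block}
Let $X\subset W\subset\R^n$, where $X$ is compact and $W$ is bounded and open. There is a compact totally disconnected set $C\subset W$ which meets every line that meets $X$.
\end{lemma}

\begin{proof}
The set $\Lambda$ of lines meeting $X$ is compact, and the set of lines meeting a given open set is open. Let $W_0=W$, and suppose that the bounded open set $W_{i-1}$ meets every line of $\Lambda$. Cover it by finitely many open balls of diameter $1/i$, and remove their boundary spheres from it. A line meets each sphere in at most two points, so the remaining open set still meets every line of $\Lambda$. By compactness, it contains a finite union $X_i$ of closed balls whose interior $W_i$ meets every line of $\Lambda$. Connected subsets of $X_i$ have diameter at most $1/i$, and $C=\bigcap_iX_i$ has the required properties.
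\end{proof}

A line which only touches $S$ leaves us no such room. We therefore choose $S$ so that these lines touch it in a totally disconnected set. For a gauge $N$, let
$$
M(N)=\{x\in S^{n-1}:\ \text{for some } v\in S^{n-1},\ N(x+tv)\ge N(x)\text{ for all } t\in\R\}.
$$
This is a compact set. We identify the gauges with the positive continuous functions on $S^{n-1}$. They form an open subset of a Banach space, and hence a Baire space.

\begin{lemma}\label{lem-gauge}
There is a gauge $N$ such that $M(N)$ is totally disconnected.
\end{lemma}

\begin{proof}
Let $\Sigma\subset S^{n-1}$ be a finite union of boundaries of spherical caps of angular radius less than $\pi/2$. Every great circle meets $\Sigma$ in finitely many points. We show that
$$
\mathcal O_\Sigma=\{N:\ M(N)\cap\Sigma=\varnothing\}
$$
is open and dense. Its complement is closed, since $\Sigma\times S^{n-1}$ is compact and the inequalities defining $M(N)$ pass to limits.

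For density, fix $N$ and $\varepsilon>0$. For $\eta>0$, let $b_\eta(u)=\max\{0,1-\dist(u,\Sigma)/\eta\}$ and consider the gauge
$$
N_\eta(x)=\big(1+\varepsilon b_\eta(x/|x|)\big)N(x).
$$
We have $N\le N_\eta\le(1+\varepsilon)N$, with equality on the right at points of $\Sigma$. The sets
$$
A_\eta=\{(x,v)\in\Sigma\times S^{n-1}:\ N_\eta(x+tv)<(1+\varepsilon)N(x)\text{ for some } t\}
$$
are relatively open and increase as $\eta$ decreases. We claim that they cover $\Sigma\times S^{n-1}$. If $v=\pm x$, the line $x+\R v$ passes through the origin, and $(x,v)$ lies in every $A_\eta$. Otherwise, the direction of $x+tv$ moves injectively along a great circle. So there is a small $t$ for which this direction is not in $\Sigma$ and $N(x+tv)<(1+\varepsilon)N(x)$. For small $\eta$ we have $N_\eta(x+tv)=N(x+tv)$, and the claim follows. By compactness, some $A_\eta$ is all of $\Sigma\times S^{n-1}$. This means that $N_\eta\in\mathcal O_\Sigma$, which proves density.

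For each $i\ge1$, cover $S^{n-1}$ by finitely many open caps of angular radius $1/i$, and let $\Sigma_i$ be the union of their boundaries. By Baire's theorem, there is $N\in\bigcap_i\mathcal O_{\Sigma_i}$. For every $i$, each connected subset of $M(N)$ lies in a cap of radius $1/i$. Hence it has at most one point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cells}]
Let $N$ be as in Lemma \ref{lem-gauge} and let $S=\{N\le1\}$. Let $\Gamma$ be the closed cone $\{0\}\cup\{tx:t>0,\ x\in M(N)\}$. On every line, $N$ attains its minimum, and by homogeneity it does so at a point of $\Gamma$. So every line which meets $S$ meets one of the compact sets
$$
Z=\Gamma\cap\{N=1\},\qquad X_i=\Gamma\cap\{1-2^{1-i}\le N\le1-2^{-i}\}\quad(i\ge1).
$$
The set $Z$ is homeomorphic to $M(N)$, so it is totally disconnected. By Lemma \ref{lem-block}, there is a compact totally disconnected set $C_i\subset\{N<1\}$, contained in the $2^{-i}$-neighborhood of $X_i$, which meets every line that meets $X_i$. Put
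$$
K_0=Z\cup\bigcup_{i=1}^\infty C_i\subset S .
$$
As $i\to\infty$, the sets $C_i$ accumulate only at points of $Z$. Hence $K_0$ is compact, and $\dim K_0=0$ by \textsf{(D1)}. Every line which meets $S$ meets $K_0$. The fibers of a proper projection are unions of lines, so $P_V(K_0)=P_V(S)$ for every proper subspace $V$.

Let $K$ be the perfect kernel of $K_0$. If $V\ne\{0\}$, the compact set $P_V(K)$ contains all but countably many points of the cell $P_V(S)$, and so it contains all of them. In particular $K$ is non-empty, and it is the required Cantor set.
\end{proof}

\subsection{Cobb's problem in Hilbert space.} Since the sets in Theorem \ref{thm-main} work for all $m$ at once and have Hausdorff dimension independent of $n$, we can let $n$ tend to infinity.

\begin{theorem}\label{thm-hilbert}
For every integer $k\ge0$, there exists a Cantor set $K\subset\ell^2$ such that $\dim T(K)=\min\{k,m\}$ for every $m\ge1$ and every bounded linear surjection $T:\ell^2\to\R^m$.
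\end{theorem}

\begin{proof}
Identify $\R^n$ with the span of the first $n$ basis vectors of $\ell^2$. For $n\ge k+2$, let $K_n\subset\R^n$ be the set from Theorem \ref{thm-main}, rescaled to lie in $B(0,1/n)$. Then $K=\{0\}\cup\bigcup_nK_n$ is compact and perfect, and it is a Cantor set by \textsf{(D1)}. As $\dim_HK=k$ and $T$ is Lipschitz, \textsf{(D2)} gives $\dim T(K)\le\min\{k,m\}$. The subspaces $T(\R^n)$ increase and have dense union in $\R^m$, so $T(\R^n)=\R^m$ for some $n>\max\{m,k+1\}$. For this $n$, Theorem \ref{thm-main} gives $\dim T(K_n)=\min\{k,m\}$.
\end{proof}

\end{document}
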